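\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title[Embeddings of Banach $C(K)$-modules]{Embeddings of finitely generated Banach $C(K)$-modules into Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every reflexive finitely generated Banach $C(K)$-module is almost isometric to a submodule of a reflexive Banach lattice. This settles the finitely generated case of a problem of Kitover and Orhon. The result extends to countably generated modules of finite multiplicity, and fails for a nonseparable module of uniform multiplicity two. For modules with $n$ generators we determine, apart from a boundary case, how much type and cotype an embedding into a lattice can preserve. Finally, a finitely generated module without a copy of $c_0$ is complemented in a Banach lattice only if it is a direct sum of cyclic subspaces.
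\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a compact Hausdorff space and let $X$ be a Banach space over $\F=\mathbb R$ or $\mathbb C$. A contractive unital homomorphism $m:C(K)\to\mathcal L(X)$ makes $X$ a Banach $C(K)$-module, and we write $ax$ for $m(a)x$. The closure $X(x)$ of $C(K)x$ is the \textbf{cyclic subspace} generated by $x$, and it is a Banach lattice in a natural order. The module is \textbf{finitely} (\textbf{countably}) \textbf{generated} if finitely (countably) many cyclic subspaces span a dense subspace. We call a Banach lattice $E$ a \textbf{lattice module} if it is a Banach $C(K)$-module and $|au|\le\|a\|\,|u|$ for $a\in C(K)$ and $u\in E$. A \textbf{module embedding} is an isomorphic embedding that commutes with the action of $C(K)$.

Kitover and Orhon showed that the Banach lattice criteria for reflexivity \cite{KO}, weak sequential completeness \cite{KO2} and the dual Radon--Nikod\'ym property \cite{KO3} remain valid for finitely generated modules; see \cite{FHLS} for recent extensions. Yet two generators already suffice to leave the class of lattices. Dieudonn\'e's module \cite{D} is not a sum of two cyclic subspaces, and the Kalton--Peck space is not complemented in any Banach lattice \cite{JLS}. Problem 1 of \cite{KO} asks when a reflexive module, in particular a finitely generated one, is a subspace of a reflexive Banach lattice. Our main result is that a finitely generated one always is. (Bade completeness and multiplicity are recalled in Section 2.)

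\begin{theorem}\label{t1}
Let $X$ be a Banach $C(K)$-module that is either finitely generated, or Bade complete, countably generated and of finite multiplicity. Then the following are equivalent:
\begin{enumerate}
\item $X$ is reflexive,
\item for each $\varepsilon>0$ there is a module embedding $J$ of $X$ into a reflexive lattice module with $\|x\|\le\|Jx\|\le(1+\varepsilon)\|x\|$,
\item $X$ is the image of a reflexive lattice module under a bounded module homomorphism.
\end{enumerate}
\end{theorem}

Finite multiplicity cannot be omitted. The separable reflexive space of Gowers and Maurey \cite{GM} is a module over the scalars, and it embeds in no order continuous lattice because it contains no unconditional basic sequence \cite[1.c.9]{LT2}. Example \ref{e1} shows that countable generation cannot be omitted either, even for multiplicity two and merely linear embeddings.

In Section 4 we turn to uniform properties. Suppose that $X$ has $n$ generators, type $p$ and cotype $q<\infty$. Put $d=n-1$ for real scalars and $d=2(n-1)$ for complex scalars. We show that $X$ embeds in a Banach lattice of type $P\ge1$ and cotype $Q<\infty$ whenever
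\begin{equation}\label{range}
\min\Big\{\frac1P-\frac1p,\ \frac1q-\frac1Q\Big\}>\frac dQ\Big(\frac1p-\frac1q\Big),
\end{equation}
and that the right hand side cannot be decreased (Theorems \ref{t2} and \ref{t3}). Thus superreflexive finitely generated modules embed in superreflexive lattices, while a module of cotype $2$ with two generators need not embed in any lattice of finite cotype. In Section 5 we show that a Bade complete finitely generated module is complemented in a Banach lattice exactly when it is a finite direct sum of cyclic subspaces (Theorem \ref{t4}). So Dieudonn\'e's phenomenon cannot occur on $L^p$ or on any other Banach lattice.

The closest earlier results concern atomic modules, that is, spaces with an unconditional finite dimensional decomposition. Such a space embeds in a space with an unconditional basis \cite[1.g.5]{LT1}, which can be taken reflexive if the given space is \cite{DFJP,FJT}; see also \cite{JZ}. The atomic case of Theorem \ref{t4} is due to Casazza and Kalton \cite{CK}. The embedding in \cite{LT1} uses a finite norming set of functionals on each atom. Without atoms there are no such sets, and we round the values of the functionals to a fixed grid instead.

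\section{Preliminaries}

We call $X$ \emph{Bade complete} if $m$ is one-to-one, $K$ is hyperstonian, and $\chi_\alpha x\to\chi x$ for all $x$ whenever a net of idempotents $\chi_\alpha$ increases to $\chi$. The functionals $a\mapsto f(ax)$, where $x\in X$ and $f\in X'$, are then weak* continuous on $C(K)$. If $X$ contains no copy of $c_0$, then it is Bade complete over the weak operator closure of $m(C(K))$, which has the same closed submodules. We always pass to this closure. See \cite[Section 2]{KO} for these facts. A Bade complete module has \emph{finite multiplicity} if there are disjoint idempotents $\chi_\alpha$ with supremum $1$ such that each $\chi_\alpha X$ is finitely generated.

On $\F^l$ we use the Euclidean norm $|\cdot|$, the inner product $\langle\cdot,\cdot\rangle$, the bilinear form $\xi\cdot\eta=\sum\xi_k\eta_k$ and the standard basis $(e_k)$. Given a measurable function $n(\cdot)$ from a measure space to the positive integers, a \emph{field} is a measurable function $x$ with $x(\omega)\in\F^{n(\omega)}$, taken modulo null sets. It is \emph{simple} if it has finitely many nonzero values. We write $B_X$ for the unit ball of $X$.

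Our first lemma is a form of Bade's representation \cite{B}. Similar spaces of fields are studied in \cite{N}.

\begin{lemma}\label{L1}
Let $X\ne0$ be Bade complete, countably generated and of finite multiplicity. There is a complete probability space $(\Omega,\mu)$ such that $C(K)=L^\infty(\mu)$ and $X$, $X'$ are spaces of fields with the following properties.
\begin{enumerate}
\item[(a)] The module action is pointwise, $f(x)=\int x\cdot f\,d\mu$, and $\int|x\cdot f|\,d\mu\le\|x\|\|f\|$.
\item[(b)] Both spaces contain the bounded fields and are contained in the integrable fields, with continuous inclusions.
\item[(c)] For $x\in X$, $\|1_Ax\|\to0$ as $\mu(A)\to0$. The simple fields are dense in $X$.
\end{enumerate}
If $X$ has $n$ generators, then $n(\omega)\le n$.
\end{lemma}

\begin{proof}
If $(\chi_\alpha)$ are disjoint idempotents, then $(\chi_\alpha x)$ is summable, so only countably many of its terms are nonzero. Applying this to the generators, we see that disjoint families of nonzero idempotents are countable. Hence $C(K)=L^\infty(\lambda)$ for a complete probability measure $\lambda$. Let $[x,f]\in L^1(\lambda)$ be the density of $a\mapsto f(ax)$. This bracket is $L^\infty$-bilinear, and $\|[x,f]\|_1\le\|x\|\|f\|$.

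Suppose that $\chi X\neq0$ has $N$ generators, and consider the determinants $\det([y_j,f_k])_{j,k\le l}$ with $y_j\in\chi X$ and $f_k\in X'$. They vanish for $l>N$. This is clear when the $y_j$ are $L^\infty$-combinations of the generators, and follows in general by convergence in measure. Take the largest $l\ge1$ for which one of them is nonzero, and a set $A$ of positive measure on which its matrix has a bounded inverse. After multiplying by this inverse we have $y_j\in1_AX$, $f_k\in 1_AX'$ and $[y_j,f_k]=\delta_{jk}1_A$. Since the determinants of order $l+1$ vanish,
\begin{equation}\label{bracket}
[x,f]=\sum_{k=1}^l[x,f_k][y_k,f]\quad\text{on }A\qquad(x\in X,\ f\in X').
\end{equation}

Partition $\Omega$ into countably many such sets $A_i$, with systems $(y_{ik},f_{ik})_k$. Rescale the systems so that $\sum_{i,k}\|y_{ik}\|<\infty$. Choose $c_i>0$ such that $\sum_{i,k}c_i\|f_{ik}\|<\infty$ and $\mu=\sum c_i\lambda|_{A_i}$ is a probability measure. On $A_i$ represent $x$ by $([x,f_{ik}])_k$ and $f$ by $(c_i^{-1}[y_{ik},f])_k$. By \eqref{bracket} these representations satisfy (a), and so they are one-to-one. The two convergent series give the inclusions into $L^1$. A bounded field $(a_k)$ represents $\sum a_ky_{ik}\in X$ and $\sum c_ia_kf_{ik}\in X'$, which completes (b). Bade completeness gives the first assertion of (c). The second follows by truncation and (b).
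\end{proof}

A \emph{field of seminorms} is a family $h$ of seminorms $h_\omega$ on $\F^{n(\omega)}$ whose value at each fixed vector is measurable in $\omega$. We write $h(y)$ for the function $h_\omega(y(\omega))$.

\begin{lemma}\label{L2}
Let $Y$ be one of the spaces $X$, $X'$ of Lemma \ref{L1}, and suppose that $Y$ contains no copy of $l^1$. Let $h$ be a field of seminorms with $\int h(y)\,d\mu\le C\|y\|$ for $y\in Y$. Then $\{h(y):y\in B_Y\}$ is uniformly integrable.
\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$, $y_k\in B_Y$ and disjoint sets $A_k$ with $\int_{A_k}h(y_k)\,d\mu\ge\delta$. Then $C\|\sum t_k1_{A_k}y_k\|\ge\delta\sum|t_k|$, so the vectors $1_{A_k}y_k$ span a copy of $l^1$.
\end{proof}

The next lemma is used in all our counterexamples. The distance between two lines in $\F^n$ is the norm of the difference of the orthogonal projections onto them, which is the sine of their angle. For each unit vector $\theta$ fix an orthonormal basis $\theta^{(2)},\dots,\theta^{(n)}$ of $\theta^\perp$.

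\begin{lemma}\label{L3}
Let $U$ be a linear map from $\F^n$ to a Banach lattice, and put
\[
w(U,\theta,\varepsilon)=\Big(|U\theta|-\varepsilon^{-1}\sum_{l=2}^n|U\theta^{(l)}|\Big)^+.
\]
Then $w(U,\theta,\varepsilon)\le\sum_l|Ue_l|$. If the lines through $\theta$ and $\theta'$ are at distance at least $\varepsilon+\varepsilon'$, then $w(U,\theta,\varepsilon)$ and $w(U,\theta',\varepsilon')$ are disjoint.
\end{lemma}

\begin{proof}
The first assertion is clear. Represent the ideal generated by $\sum|Ue_l|$ as a space $C(S)$, so that $(U\xi)(s)=\langle\xi,v(s)\rangle$ with $v(s)\in\F^n$. If $w(U,\theta,\varepsilon)(s)>0$, then $v(s)\ne0$ and the component of $v(s)$ orthogonal to $\theta$ has length less than $\varepsilon|v(s)|$. The triangle inequality for lines finishes the proof.
\end{proof}

\section{Proof of the main result}

We use the lattice form of the Davis--Figiel--Johnson--Pe\l czy\'nski theorem \cite{DFJP}, \cite[Theorems 5.37 and 5.41]{AB}. It states that a convex, solid, weakly compact subset of a Banach lattice $G$ is a bounded subset of a reflexive Banach lattice that is continuously included in $G$ as an ideal. The complex case follows by complexification.

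\begin{proof}[Proof of Theorem \ref{t1}]
Each of (2) and (3) implies (1). Assume (1), represent $X$ as in Lemma \ref{L1}, and let $0<\varepsilon<1$. Lemma \ref{L2} applies to both $X$ and $X'$. For a field $y$ put
\[
D_M(y)=\{\omega:|y(\omega)|>M\text{ or }n(\omega)>M\}.
\]
By (b), $\mu(D_M(y))\to0$ as $M\to\infty$, uniformly on bounded subsets of $X$ and of $X'$.

First we embed $X$ in an auxiliary lattice $G$. Let $\Lambda_l\subset\F^l$ be a positive rational multiple of $\mathbb Z^l$, or of $(\mathbb Z+i\mathbb Z)^l$ in the complex case. Put
\[
\Psi=\{\psi\in X':\|\psi\|\le1+\varepsilon,\ \psi(\omega)\in\Lambda_{n(\omega)}\text{ a.e.}\}.
\]
By (b) we can take the grids so fine that rounding the values of a field to the grids changes it by at most $\varepsilon$ in the norm of $X'$. Then each $f\in B_{X'}$ is within $\varepsilon$ of an element of $\Psi$.

Give $T=\{(\omega,v):v\in\Lambda_{n(\omega)}\}$ the product of $\mu$ and counting measure. The sets $T_M=\{(\omega,v)\in T:n(\omega)\le M,\ |v|\le M\}$ have finite measure. For a measurable scalar function $u$ on $T$ put
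\[
\|u\|_G=\sup_{\psi\in\Psi}\int|u(\omega,\psi(\omega))|\,d\mu\le\|u\|_{L^1(T)}.
\]
Let $G_0$ consist of the $u$ that are integrable on every $T_M$ and satisfy $\|1_{T\setminus T_M}u\|_G\to0$. Factoring out the null ideal of the seminorm and completing, we obtain a lattice module $G$.

We have the following criterion.
\begin{enumerate}
\item[($*$)] If $|u(\omega,v)|\le h_\omega(v)$, where $h$ is a field of seminorms with $\int h(f)\,d\mu\le\|f\|$ for all $f\in X'$, then $u\in G_0$.
\end{enumerate}
Indeed, $u$ is integrable on $T_M$ because simple fields belong to $X'$. Moreover, by Lemma \ref{L2},
\[
\|1_{T\setminus T_M}u\|_G\le\sup_{\psi\in\Psi}\int_{D_M(\psi)}h(\psi)\,d\mu\longrightarrow0.
\]
In particular $Jx(\omega,v)=x(\omega)\cdot v$ defines a module homomorphism $J:X\to G$. The choice of $\Psi$ gives
\begin{equation}\label{almost}
(1-\varepsilon)\|x\|\le\|Jx\|_G\le(1+\varepsilon)\|x\|.
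\end{equation}

Next we show that
\[
V_0=\{u\in G_0:|u|\le|Jx|\text{ for some }x\in B_X\}
\]
is relatively weakly compact in $G$. Let $|u_k|\le|Jx_k|$ with $x_k\in B_X$. Lemma \ref{L2}, applied to the Euclidean norms, shows that $(|x_k|)$ is uniformly integrable. By the Dunford--Pettis theorem and a diagonal argument we may assume that, weakly in $L^1(\{n(\omega)=l\})$ for each $l$,
\[
u_k(\cdot,v)\to u(\cdot,v)\quad(v\in\Lambda_l),\qquad
|x_k\cdot v|\to h(v)\quad(v\in\F^l\text{ rational}).
\]
Weak limits preserve linear inequalities. Hence, outside one null set, $h_\omega$ is subadditive on rational vectors and absolutely homogeneous for rational scalars, so it extends to a seminorm. For the same reason $|u(\omega,v)|\le h_\omega(v)$. If $f$ is simple with rational values, then
\[
\int h(f)\,d\mu=\lim_k\int|x_k\cdot f|\,d\mu\le\|f\|.
\]
Uniform approximation extends the bound $\int h(f)\,d\mu\le\|f\|$ to bounded fields that vanish where $n(\omega)$ is large. Monotone convergence then extends it to all of $X'$. Thus $u\in G_0$ by ($*$).

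Let $\gamma\in G'$. Its restriction to $L^1(T)$ is given by some $g\in L^\infty(T)$. Truncating to $T_M$, we see that $\int_T|zg|\le\|\gamma\|\|z\|_G$ and $\gamma(z)=\int_Tzg$ for all $z\in G_0$. Put
\[
h'_\omega(\xi)=\sum_{v}|g(\omega,v)|\,|\xi\cdot v|.
\]
Then $\int h'(x)\,d\mu\le2\|\gamma\|\|x\|$ for $x\in X$. Taking simple $x$ shows that $|v||g|$ is integrable over $\{(\omega,v):n(\omega)\le L\}$ for every $L$, and so $h'$ is a field of seminorms. Now
\[
\int_{T\setminus T_M}|u_kg|\le\int_{D_L(x_k)}h'(x_k)\,d\mu+L\int_{(T\setminus T_M)\cap\{n(\omega)\le L\}}|v||g|.
\]
By Lemma \ref{L2} the first term is small for large $L$, uniformly in $k$. For fixed $L$ the second tends to $0$ as $M\to\infty$. Since $ug$ is integrable and $\int_{T_M}u_kg\to\int_{T_M}ug$ for every $M$, we get $\gamma(u_k)\to\gamma(u)$, as required.

By the theorems of Eberlein--\v Smulian and Krein, the closed convex hull $V$ of $V_0$ in $G$ is weakly compact. It is solid because $V_0$ is solid in the dense sublattice $G_0$. Let $E$ be a reflexive Banach lattice, continuously included in $G$ as an ideal, in which $V$ is bounded. Then $E$ is a lattice module and $J:X\to E$ is bounded. Give $E$ the equivalent lattice norm $\|u\|_G+\eta\|u\|_E$. For small $\eta>0$, \eqref{almost} holds in this norm with $1+2\varepsilon$ on the right. Since $\varepsilon$ is arbitrary, (2) follows.

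The construction used only (a), (b) and reflexivity, and these are symmetric in $X$ and $X'$. So $X'$ also has a module embedding into a reflexive lattice module. Its adjoint gives (3).
\end{proof}

The reflexivity criteria of \cite{KO} hold for all modules of finite multiplicity, with no countability assumption. The embedding theorem does not.

\begin{example}\label{e1}
\emph{There is a reflexive Bade complete module of uniform multiplicity two that is not isomorphic to a subspace of any order continuous Banach lattice.}

We use a family of sets of the kind introduced by Benyamini and Starbird \cite{BS}. Let $\Gamma=\prod_{k\ge1}\{1,\dots,8^k\}$, a compact metrizable space. Let $\mathcal F_k$ consist of the subsets with $8^k$ points, any two of which first differ in the $k$th coordinate. Members of $\mathcal F_k$ and $\mathcal F_l$ share at most one point when $k\ne l$. Call $S\subset\Gamma$ \emph{thin} if it meets each member of each $\mathcal F_k$ in at most two points. Every infinite set has an infinite thin subset: take a convergent sequence whose terms first differ from its limit in distinct coordinates.

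Put $\theta_k=(\cos2^{-k},\sin2^{-k})$. Let $Z$ be the closure of the finitely supported functions $x:\Gamma\to\F^2$ in the norm
\[
\|x\|_Z=\max\Big\{\sup_\gamma|x(\gamma)|,\ \sup_k\sup_{F\in\mathcal F_k}\sum_{\gamma\in F}|\langle x(\gamma),\theta_k\rangle|\Big\}.
\]
On a thin set this norm is at most twice the supremum norm. So every sequence of unit vectors with one-point supports has a weakly convergent subsequence, and the inclusion $l^1(\Gamma,\F^2)\to Z$ is weakly compact. Consequently \cite{Be} the real interpolation space $X=(l^1(\Gamma,\F^2),Z)_{2/3,2}$ is reflexive. It satisfies
\begin{equation}\label{interp}
C^{-1}\|x\|_Z\le\|x\|_X\le C\|x\|_1^{1/3}\|x\|_Z^{2/3}.
\end{equation}
The finitely supported functions are dense in $X$. Hence $X$ is a Bade complete $l^\infty(\Gamma)$-module whose atoms $X_\gamma=1_\gamma X$ all have dimension two.

Suppose that $J$ embeds $X$ into an order continuous lattice $E$. This lattice is an unconditional sum of disjoint bands $E_\beta$, each of which injects continuously into an $L^1$-space \cite[1.a.9, 1.b.14]{LT2}. Let $J_\beta:X\to L^1$ be the resulting operators. Each $\gamma$ has $J_\beta X_\gamma\ne0$ for only countably many $\beta$.

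Likewise each $\beta$ has $J_\beta X_\gamma\neq0$ for only countably many $\gamma$. Otherwise $\|J_\beta|_{X_\gamma}\|\ge\delta>0$ on an infinite thin set. The cotype $2$ inequality in $L^1$ for $N$ of these points, together with \eqref{interp}, would give $\delta N^{1/2}\le C'N^{1/3}$ for all $N$.

Join two points of $\Gamma$ if some $J_\beta$ is nonzero on both atoms. The components of this graph are countable. Therefore $\Gamma$ is a countable union of sets on each of which the subspaces $JX_\gamma$ are pairwise disjoint in $E$.

Let $U_\gamma\xi=J(1_\gamma\xi)$ and $w_{k,\gamma}=w(U_\gamma,\theta_k,2^{-k-3})$. By Lemma \ref{L3}, $(w_{k,\gamma})_k$ is disjoint and order bounded, so it tends to $0$ in norm. Fix $\delta>0$. Refining our countable cover and using Baire's theorem, we find $k_0$ and a somewhere dense set $\Gamma_0$ such that the $JX_\gamma$, $\gamma\in\Gamma_0$, are pairwise disjoint, and $\|w_{k,\gamma}\|\le\delta$ for $\gamma\in\Gamma_0$ and $k\ge k_0$. For every large $k$ the set $\Gamma_0$ contains some $F\in\mathcal F_k$. Disjointness gives
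\[
|J(1_F\theta_k)|\le\sum_{\gamma\in F}w_{k,\gamma}+2^{k+3}|J(1_F\theta_k^{(2)})|.
\]
But $\|1_F\theta_k\|_Z=8^k$ and $\|1_F\theta_k^{(2)}\|_Z=1$. By \eqref{interp}, $c\,8^k\le\delta8^k+C''4^k$, where $c>0$ and $C''$ do not depend on $k$ or $\delta$. This is impossible when $\delta<c$.
\end{example}

\section{Superreflexivity, type and cotype}

Vectors $x_k$ of a Bade complete module are \emph{disjoint} if $x_k=\chi_kx_k$ for disjoint idempotents $\chi_k$. The module satisfies an \emph{upper $p$-estimate} and a \emph{lower $q$-estimate} if, for some $M$ and all finite disjoint families,
\[
M^{-1}\Big(\sum\|x_k\|^q\Big)^{1/q}\le\Big\|\sum x_k\Big\|\le M\Big(\sum\|x_k\|^p\Big)^{1/p}.
\]
Type $p$ and cotype $q$ imply these estimates. The number $d$ in \eqref{range} is the real dimension of the projective space of $\F^n$.

\begin{theorem}\label{t2}
Let $X$ be a Bade complete module with $n$ generators that satisfies an upper $p$-estimate and a lower $q$-estimate. Suppose that $1\le P<p\le q<Q<\infty$ and that \eqref{range} holds. Then $X$ has a module embedding into a lattice module that is $P$-convex and $Q$-concave with constants $1$.
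\end{theorem}

When $P\le2\le Q$, such a lattice has type $P$ and cotype $Q$, and it is uniformly convex if $P>1$ \cite[Section 1.f]{LT2}.

We begin with two reductions. Represent $X$ as in Lemma \ref{L1}. By adding the $p$-integrable fields with values in $\F^{n-n(\omega)}$ as a direct summand, we may assume that $n(\omega)=n$. Rename the given exponents $p_0,q_0$, and let $M$ be the constant in the estimates. Since \eqref{range} is strict, it still holds for some $p\in(P,p_0)$ and $q\in(q_0,Q)$, which we now fix.

A \emph{weight} is a pair $(\nu,W)$, where $\nu=\varphi\mu$ is a positive measure of mass at most $1$ and $W$ is a measurable function from $B=\{\varphi>0\}$ to the invertible $n\times n$ matrices. It is \emph{$C$-admissible} if
\begin{enumerate}
\item[(i)] $\|Wy\|_{L^p(\nu)}\le C\|y\|$ for all $y\in X$, and
\item[(ii)] every field $y$ that vanishes off $B$ and has $|Wy|\in L^q(\nu)$ belongs to $X$, with $\|y\|\le C\|Wy\|_{L^q(\nu)}$.
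\end{enumerate}
We obtain such weights by combining a matrix version of the variational proof of Lozanovsky's factorization theorem \cite{G} with Nikishin's exhaustion argument \cite{Nk}.

\begin{lemma}\label{L4}
There is a constant $C$ such that, whenever $x\in B_X$, $f\in B_{X'}$ and $|f(x)|\ge1/2$, some $C$-admissible weight satisfies
\[
\nu(B)\ge\frac12,\qquad\int_B|x\cdot f|\,d\mu\ge\frac16,\qquad C^{-1}\le|Wx|\le C\ \text{ on }B.
\]
\end{lemma}

\begin{proof}
Choose a set $B_0$ on which $|x\cdot f|$ is positive and bounded, with $\int_{B_0}|x\cdot f|\,d\mu\ge1/3$. Let $\nu_0$ be the probability measure proportional to $1_{B_0}|x\cdot f|\mu$. By Lemma \ref{L1}(b) and Hadamard's inequality, the supremum of
\[
\int\log|\det(y_1,\dots,y_n)|\,d\nu_0\qquad(y_1,\dots,y_n\in B_X)
\]
is a real number. Choose $y_1,\dots,y_n$ within $1$ of it, and let $W$ be the inverse, on $B_0$, of the matrix with these columns.

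Given $y\in B_X$, replace $y_k$ by $(y_k+ay)/2$, where $|a|=1$ and $a(Wy)_k\ge0$. This multiplies the determinant by $(1+|(Wy)_k|)/2$. Hence $\int\log(1+|(Wy)_k|)\,d\nu_0\le2$. Summing over $k$, we get
\begin{equation}\label{L0}
\nu_0(|Wy|>t)\le\frac{2n}{\log(1+t)}\qquad(y\in B_X,\ t>0).
\end{equation}

Fix a large $t$. Say that a set $D\subset B_0$ of positive measure is of the \emph{first kind} if $|Wz|>t\nu_0(D)^{-1/p_0}$ on $D$ for some $z\in B_X$. Say that it is of the \emph{second kind} if $\|1_Dy_k\|>t\nu_0(D)^{1/q_0}$ for some $k$.

Take finitely many disjoint sets $D_i$ of the first kind, with corresponding vectors $z_i$. Then $z=\sum\nu_0(D_i)^{1/p_0}1_{D_i}z_i$ has norm at most $M$, and $|Wz|>t$ on $\bigcup D_i$. By \eqref{L0} this union has $\nu_0$-measure at most $2n/\log(1+t/M)$. By the lower estimate, a disjoint union of sets of the second kind has $\nu_0$-measure at most $n(M/t)^{q_0}$. Finally, on the set $\{|Wx|<1/t\}$ we have $|x\cdot f|\le t^{-1}\sum_k|y_k\cdot f|$, so its $\nu_0$-measure is at most $3n/t$.

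Remove from $B_0$ a maximal disjoint family of sets of each kind, and also the sets $\{|Wx|<1/t\}$ and $\{|Wx|>t\}$. For a suitable $t$ depending only on $n,M,q_0$, the remaining set $B$ has $\nu_0(B)\ge1/2$. Put $\nu=\nu_0|_B$. Only admissibility is left to check.

Since $B$ contains no set of the first kind, $\nu(|Wy|>s)\le(t/s)^{p_0}$ for $y\in B_X$ and $s>0$. As $p<p_0$, this gives (i). Now let $a$ be a scalar function supported in $B$ with $\|a\|_{L^q(\nu)}\le1$. Split $B$ into the sets $\{|a|\le1\}$ and $\{2^{j-1}<|a|\le2^j\}$, $j\ge1$. None of them is of the second kind. Hence $ay_k$ is the sum of an absolutely convergent series in $X$, and
\[
\|ay_k\|\le t\Big(1+\sum_{j\ge1}2^j2^{-(j-1)q/q_0}\Big)<\infty.
\]
Writing $y=\sum_k(Wy)_ky_k$ gives (ii).
\end{proof}

Let $\sigma$ be the uniform probability measure on the unit sphere of $\F^n$. Identify the projective space with a Borel set $S$ containing one unit vector from each line, and give it the image of $\sigma$. For a scalar function $u$ on $S$, extend $|u|$ to $\F^n$ by $|u|(tv)=|t||u(v)|$. For an invertible matrix $W$ put
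\[
|u|_W=\Big(\int|u|(W^{\mathsf T}v)^Q\,d\sigma(v)\Big)^{1/Q}.
\]
If $u(v)=\xi\cdot v$, then $|u|_W=c_Q|W\xi|$, where $c_Q>0$ does not depend on $W$ or $\xi$.

\begin{lemma}\label{L5}
Each $|\cdot|_W$ is a weighted $L^Q$-norm on $S$, and with $\kappa=d/Q$,
\[
|u|_{W_1}\le\|W_1W_2^{-1}\|^{1+\kappa}\|W_2W_1^{-1}\|^{\kappa}|u|_{W_2}.
\]
\end{lemma}

\begin{proof}
Let $R$ be an invertible matrix with largest and smallest singular values $s_1$ and $s_n$, and let $\iota=\dim_{\mathbb R}\F$. Integration in polar coordinates shows that the image of $\sigma$ under $v\mapsto Rv/|Rv|$ has density
\[
|\det R|^{-\iota}|R^{-1}v|^{-\iota n}\le(s_1s_n^{n-1})^{-\iota}s_1^{\iota n}=(s_1/s_n)^d.
\]
The choice $R=W^{\mathsf T}$ gives the first assertion. For the second, take $R=(W_1W_2^{-1})^{\mathsf T}$ and $g(v)=|u|(W_2^{\mathsf T}v)$. Then $|u|(W_1^{\mathsf T}v)=g(Rv)\le s_1g(Rv/|Rv|)$, and it remains to integrate the $Q$th power.
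\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $C$ as in Lemma \ref{L4}, and index the $C$-admissible weights as $(\nu_i,W_i)$, with densities $\varphi_i$ and supports $B_i$. For a measurable function $u$ on $\Omega\times S$, let $N_i(u)$ and $M_i(u)$ be the norms of $\omega\mapsto|u(\omega,\cdot)|_{W_i(\omega)}$ in $L^P(\nu_i)$ and $L^Q(\nu_i)$ respectively. We claim that there is $C_1$ such that, for all $i$ and $j$,
\begin{equation}\label{key}
N_i(u)\le C_1M_j(u)\quad\text{if $u$ vanishes off }B_j\times S.
\end{equation}

Put $1/r=1/p-1/q$. On $B_i\cap B_j$ define
\[
\alpha=\|W_iW_j^{-1}\|\varphi_i^{1/p}\varphi_j^{-1/q},\qquad
\beta=\|W_jW_i^{-1}\|\varphi_j^{1/p}\varphi_i^{-1/q}.
\]
Choose a field $z$ of unit vectors with $|W_iW_j^{-1}z|\ge\frac12\|W_iW_j^{-1}\|$. Let $a\in L^q(\mu)$ be supported in $B_i\cap B_j$. Applying (ii) for $j$ and (i) for $i$ to $a\varphi_j^{-1/q}W_j^{-1}z$, we get $\|a\alpha\|_p\le2C^2\|a\|_q$. Thus $\|\alpha\|_r\le2C^2$, and by symmetry $\|\beta\|_r\le2C^2$. Lemma \ref{L5} gives
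\[
\varphi_i^{1/P}|u|_{W_i}\le\alpha^{1+\kappa}\beta^\kappa\varphi_i^s\varphi_j^t\cdot\varphi_j^{1/Q}|u|_{W_j},
\]
where
\[
s=\frac1P-\frac1p-\frac\kappa r,\qquad t=\frac1q-\frac1Q-\frac\kappa r.
\]
Condition \eqref{range} says exactly that $s,t>0$. Since $(1+2\kappa)/r+s+t+1/Q=1/P$ and the densities have integral at most $1$, H\"older's inequality proves \eqref{key}.

Now define
\[
\|u\|_E=\sup\Big(\sum_kN_{i_k}(g_ku)^Q\Big)^{1/Q},
\]
where the supremum is over finite families of indices $i_k$ and measurable functions $g_k\ge0$ on $\Omega\times S$ with $\sum g_k^Q\le1$. Take the functions for which this is finite, factor out the null ideal and complete. The result is a lattice module $E$.

Each $N_i$ is $P$-convex with constant $1$, and this property passes to $l^Q$-sums and suprema. So $E$ is $P$-convex. If $u=(\sum|u_l|^Q)^{1/Q}$, write $|u_l|=h_lu$ with $\sum h_l^Q\le1$. Families $(g_{lk})_k$ for the $u_l$ combine to the family $(g_{lk}h_l)_{l,k}$ for $u$. Therefore $\sum\|u_l\|_E^Q\le\|u\|_E^Q$, and $E$ is $Q$-concave. Since $M_j$ is a weighted $L^Q$-norm, \eqref{key} yields
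\begin{equation}\label{upper}
\|u\|_E\le C_1M_j(u)\quad\text{if $u$ vanishes off }B_j\times S.
\end{equation}

Put $Jx(\omega,v)=x(\omega)\cdot v$. If $\|x\|=1$, then Lemma \ref{L4}, applied to $x$ and a norming functional, gives an index $i$ with $\|Jx\|_E\ge N_i(Jx)\ge c_Q/(2C)$.

To see that $J$ is bounded, let $H=\{x\in X:\|Jx\|_E\le c_QCC_1\}$. This set is absolutely convex, and it is closed by Fatou's lemma. Given $f\in X'$ of norm one, choose $x\in B_X$ with $|f(x)|\ge1/2$ and a weight as in Lemma \ref{L4}. For a suitable unimodular function $a$ we have $f(a1_Bx)\ge1/6$, and $a1_Bx\in H$ by \eqref{upper}. The Hahn--Banach theorem now gives $\frac16B_X\subset H$. Hence $J$ is a module embedding.
\end{proof}

\begin{corollary}\label{c1}
A finitely generated Banach $C(K)$-module of nontrivial type, in particular a superreflexive one, has a module embedding into a uniformly convex lattice module.
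\end{corollary}

\begin{proof}
Type $p>1$ implies cotype $q$ for some $q<\infty$ \cite{MP}. Fix $P\in(1,p)$ and take $Q$ large.
\end{proof}

The loss in \eqref{range} cannot be avoided, even by embeddings that ignore the module structure.

\begin{theorem}\label{t3}
Let $n\ge2$, $1\le p\le2\le q<\infty$ and $p<q$. There is a reflexive $l^\infty$-module $X$ with $n$ generators, of type $p$ and cotype $q$, with the following property. If $X$ is isomorphic to a subspace of a Banach lattice of type $P\ge1$ and cotype $Q<\infty$, then
\[
\min\Big\{\frac1P-\frac1p,\ \frac1q-\frac1Q\Big\}\ge\frac dQ\Big(\frac1p-\frac1q\Big).
\]
In particular, for $p=1$ the space $X$ embeds in no Banach lattice of finite cotype.
\end{theorem}

\begin{proof}
Put $1/r=1/p-1/q$. For a large integer $k$ let $\varepsilon=k^{-1/r}\log k$. Constants implicit in $\lesssim$ will not depend on $k$. Take a maximal family of unit vectors $\theta_1,\dots,\theta_N$ whose lines are at mutual distance at least $2\varepsilon$. They span $\F^n$, and $N\gtrsim\varepsilon^{-d}$.

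On $\Omega=\{1,\dots,k\}^N$ consider two systems of partitions $\mathcal P_1,\dots,\mathcal P_N$:
\begin{enumerate}
\item[(I)] the blocks of $\mathcal P_j$ are obtained by fixing the $j$th coordinate;
\item[(II)] the blocks of $\mathcal P_j$ are obtained by fixing all the other coordinates.
\end{enumerate}
In either case let $\mu$ be the uniform measure that gives each block mass $1$. Blocks from different partitions meet in measure at most $1/k$. For a probability distribution $\lambda$ on the pairs $(j,A)$ with $A\in\mathcal P_j$, put
\[
\rho_{\lambda,\omega}(\xi)=\Big(\sum_{j,A}\lambda(j,A)1_A(\omega)|\langle\xi,\theta_j\rangle|^r\Big)^{1/r}.
\]
Norm the functions $x:\Omega\to\F^n$ by $\|x\|=\max_\lambda\|\rho_\lambda(x)\|_{L^p(\mu)}$. Let $X$ be the $l^2$-sum of these finite dimensional spaces over all large $k$ and both systems. It is a reflexive $l^\infty$-module with $n$ generators.

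We check that the summands have type $p$ and cotype $q$ uniformly. Suppose that $\lambda=\sum s_i\lambda_i$ is a convex combination with all $s_i>0$. Fix $\omega$, take an Auerbach basis $(b_l)$ of $(\F^n,\rho_\lambda)$ modulo the kernel of $\rho_\lambda$, and put $t_i=\sum_l\rho_{\lambda_i}(b_l)$. Since $\rho_\lambda^r=\sum s_i\rho_{\lambda_i}^r$, we have
\begin{equation}\label{aver}
\rho_{\lambda_i}\le t_i\rho_\lambda,\qquad\Big(\sum s_it_i^r\Big)^{1/r}\le n.
\end{equation}
Recall also that seminormed spaces of dimension $n$ have type $2$ and cotype $2$ with constants depending only on $n$.

Given nonzero vectors $x_i$, write $x_\epsilon=\sum\epsilon_ix_i$ for random signs $\epsilon$. For cotype, assume $\sum\|x_i\|^q=1$. Let $s_i=\|x_i\|^q$, let $\lambda_i$ attain $\|x_i\|$, and put $\lambda=\sum s_i\lambda_i$. By \eqref{aver} and the inequalities of H\"older and Kahane,
\[
1=\int\sum_is_i^{p/r}\rho_{\lambda_i}(x_i)^p\,d\mu
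\le n^p\int\Big(\sum_i\rho_\lambda(x_i)^q\Big)^{p/q}d\mu
\lesssim\Ex\|x_\epsilon\|^p.
\]
For type, let $\lambda_\epsilon$ attain $\|x_\epsilon\|$ and put $\lambda=\Ex\lambda_\epsilon$. In the same way,
\[
\Ex\|x_\epsilon\|^p\le n^p\int\big(\Ex\rho_\lambda(x_\epsilon)^q\big)^{p/q}d\mu
\lesssim\int\sum_i\rho_\lambda(x_i)^p\,d\mu\le\sum_i\|x_i\|^p.
\]
Thus $X$ has type $p$ and cotype $q$.

For $A\in\mathcal P_j$ we have
\begin{equation}\label{blocks}
\|1_A\theta_j\|\ge1,\qquad\|1_A\theta_j^{(l)}\|\le k^{-1/r}\quad(2\le l\le n).
\end{equation}
The first inequality comes from the point mass at $(j,A)$. The second follows from $p<r$ and $\int_A\rho_\lambda(\theta_j^{(l)})^r\,d\mu\le1/k$. For a unit vector $\xi$ we have $\int\rho_\lambda(\xi)^r\,d\mu\le1$ and $\rho_\lambda(\xi)\le1$. Therefore
\begin{equation}\label{tests}
\|1_\Omega\xi\|\le k^{1/q}\ \text{ in (I)},\qquad\|1_\omega\xi\|\le k^{-1/p}\ \text{ in (II)}.
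\end{equation}

Suppose that $J_0$ embeds $X$ in a lattice $E_0$ of type $P$ and cotype $Q$. Fix a summand, and let $E$ be the lattice of families $(u_\omega)_{\omega\in\Omega}$ in $E_0$ with norm $\|(\sum|u_\omega|^2)^{1/2}\|$. By the Maurey--Khintchine inequality \cite[1.d.6]{LT2}, this norm is uniformly equivalent to the norm of $\sum\epsilon_\omega u_\omega$ in $L^2(E_0)$. So $E$ has type $P$ and cotype $Q$, and hence upper $P$- and lower $Q$-estimates, with uniform constants. For the same reason $Jx=(J_0(1_\omega x))_\omega$ embeds the summand in $E$ with uniform constants. This embedding sends different atoms to disjoint subspaces.

Put $U_\omega\xi=J(1_\omega\xi)$ and $w_{j,\omega}=w(U_\omega,\theta_j,\varepsilon)$. By Lemma \ref{L3} all the $w_{j,\omega}$ are pairwise disjoint, and
\begin{equation}\label{dom}
\sum_j\sum_{\omega\in D}w_{j,\omega}\le\sum_l|J(1_De_l)|\qquad(D\subset\Omega).
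\end{equation}
For $A\in\mathcal P_j$ we have
\[
\sum_{\omega\in A}w_{j,\omega}\ge|J(1_A\theta_j)|-\varepsilon^{-1}\sum_{l\ge2}|J(1_A\theta_j^{(l)})|.
\]
Since $\varepsilon^{-1}k^{-1/r}\to0$, \eqref{blocks} shows that for large $k$
\begin{equation}\label{big}
\Big\|\sum_{\omega\in A}w_{j,\omega}\Big\|\gtrsim1.
\end{equation}

In (I) there are $kN$ pairs $(j,A)$. The lower $Q$-estimate and \eqref{tests}--\eqref{big}, with $D=\Omega$, give
\[
(kN)^{1/Q}\lesssim k^{1/q}.
\]
In (II) each block has $k$ points. By \eqref{big} and the upper $P$-estimate, the mean of $\|w_{j,\omega}\|^P$ over all $(j,\omega)$ is $\gtrsim1/k$. By \eqref{tests}, \eqref{dom} with $D=\{\omega\}$, and the lower $Q$-estimate, the mean of $\|w_{j,\omega}\|^Q$ is $\lesssim N^{-1}k^{-Q/p}$. As $P\le Q$, we get
\[
k^{-1/P}\lesssim N^{-1/Q}k^{-1/p}.
\]
Now use $N\gtrsim k^{d/r}(\log k)^{-d}$ in both inequalities and let $k\to\infty$.
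\end{proof}

\section{Direct sums of cyclic subspaces}

It remains to decide when an embedding into a lattice can have complemented range. Condition (4) below is equivalent to local unconditional structure in the sense of Gordon and Lewis \cite{FJT}. Conditions (2)--(4) refer only to the Banach space $X$.

\begin{theorem}\label{t4}
Let $X$ be a Bade complete module with $n$ generators. Then the following are equivalent:
\begin{enumerate}
\item $X$ is the topological direct sum of at most $n$ cyclic subspaces,
\item $X$ is isomorphic to a Banach lattice,
\item $X$ is isomorphic to a complemented subspace of a Banach lattice,
\item $X''$ is isomorphic to a complemented subspace of a Banach lattice.
\end{enumerate}
\end{theorem}

As in the atomic case \cite{JLS,CK}, the idea is to extract bounded module maps from a factorization through a lattice. We work first on finite partitions. Since weak limits do not preserve rank, we pass to the limit with measures on the rank one matrices.

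\begin{proof}
Cyclic subspaces are Banach lattices, so only (4)$\Rightarrow$(1) needs proof. By (4) there are a Banach lattice $L$ and operators $U:X\to L$, $V:X'\to L'$ with $\langle Ux,Vf\rangle=f(x)$, where the brackets now denote duality. Represent $X$ as in Lemma \ref{L1}. A finite sum of cyclic subspaces with disjoint supports is cyclic. So we may treat the sets $\{n(\omega)=l\}$ separately and assume that $n(\omega)=n$. Let $\mathcal R$ be the compact set of $n\times n$ matrices of rank one and norm one.

Fix $A$ with $\mu(A)>0$, and represent the ideal of $L$ generated by $\sum_l|U(1_Ae_l)|$ as a space $C(S)$. Then $U(1_A\xi)=\xi\cdot a(s)$, and $V(1_A\eta)$ restricts to a measure $(\eta\cdot b(s))\tau$. Here $\tau$ is a finite positive measure and $a,b:S\to\F^n$ are bounded Borel functions. Let $\tau_A$ be the image of $\mu(A)^{-1}|a||b|\tau$ under $s\mapsto ba^{\mathsf T}/(|a||b|)\in\mathcal R$. Since $\langle U(1_A\xi),V(1_A\eta)\rangle=\mu(A)\,\xi\cdot\eta$, we have $\int R\,d\tau_A=I$. Testing against the unit ball of $C(S)$ also gives
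\[
\mu(A)\int|\eta\cdot R\xi|\,d\tau_A\le\big\langle|U(1_A\xi)|,|V(1_A\eta)|\big\rangle.
\]

For a finite partition $\pi$ of $\Omega$, put $\tau^\pi_\omega=\tau_A$ when $\omega\in A\in\pi$. Suppose that $x$ and $f$ are constant on the members of $\pi$. The lattice Cauchy--Schwarz inequality \cite[1.d.2]{LT2} gives
\begin{align}
\iint|f\cdot Rx|\,d\tau_\omega^\pi\,d\mu
&\le\Big\|\Big(\sum_A|U(1_Ax)|^2\Big)^{1/2}\Big\|\,\Big\|\Big(\sum_A|V(1_Af)|^2\Big)^{1/2}\Big\|\notag\\
&\le C\|x\|\|f\|,\label{part}
\end{align}
with $C=4\|U\|\|V\|$. The last step uses Khintchine's inequality $(\sum|u_A|^2)^{1/2}\le2\Ex|\sum\epsilon_Au_A|$, which holds in every Banach lattice. Taking $x=e_k$ and $f=e_l$ shows that $\int\tau_\omega^\pi(\mathcal R)\,d\mu$ is bounded independently of $\pi$.

Fix an ultrafilter on the partitions that contains the refinement filter. For $g\in C(\mathcal R)$, take the weak* limit in $L^1(\mu)''$ of the functions $\omega\mapsto\int g\,d\tau^\pi_\omega$, and apply the band projection onto $L^1(\mu)$. This defines a positive operator $\Phi:C(\mathcal R)\to L^1(\mu)$. As $C(\mathcal R)$ is separable, there are finite positive measures $\tau_\omega$ with $\Phi g(\omega)=\int g\,d\tau_\omega$ almost everywhere. If $g$ is a matrix entry, the net is constant, so $\int R\,d\tau_\omega=I$.

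Put $F_\omega(\xi,\eta)=\int|\eta\cdot R\xi|\,d\tau_\omega$. A band projection decreases positive elements, so \eqref{part} yields
\begin{equation}\label{form}
\int F_\omega(x(\omega),f(\omega))\,d\mu\le C\|x\|\|f\|
\end{equation}
for simple $x$ and $f$. By Lemma \ref{L1} and Fatou's lemma this extends to $x\in X$ and bounded $f$. By truncation it then extends to all $f\in X'$.

We claim that for almost every $\omega$ there are matrices $T_1,\dots,T_n$ of rank at most one such that
\begin{equation}\label{select}
|\eta\cdot T_j\xi|\le n^2F_\omega(\xi,\eta)\ \text{ for all }\xi,\eta,\qquad|\det(T_1+\dots+T_n)|\ge1.
\end{equation}
The linear functions of $R$ form a subspace of $L^1(\tau_\omega)$ of dimension $D\le n^2$. Take an Auerbach basis $(g_i)$ of this subspace and put $G=\sum|g_i|$. Then $\int G\,d\tau_\omega=D$, and $|\eta\cdot R\xi|\le G(R)F_\omega(\xi,\eta)$ on the support of $\tau_\omega$. Under the probability measure $G\tau_\omega/D$, the random matrix $DR/G(R)$ has rank one, has mean $I$, and satisfies the first condition in \eqref{select}.

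Take $n$ independent copies $T_j$ of this matrix and expand $\det\sum T_j$ by columns. A term that uses some $T_j$ twice vanishes. Each of the other $n!$ terms has mean $\det I=1$. So the mean of the determinant is $n!$, which proves the claim.

It suffices to test \eqref{select} on rational $\xi,\eta$, so it defines a jointly measurable set of tuples $(\omega,T_1,\dots,T_n)$. By the von Neumann--Aumann selection theorem we may choose the $T_j(\omega)$ measurably. Let $x\in X$. If $T_jx$ is bounded on a set $A$, then $1_AT_jx\in X$, and \eqref{form} gives $\|1_AT_jx\|\le n^2C\|1_Ax\|$. By Lemma \ref{L1}(c) these truncations converge in $X$ as $A$ increases to $\Omega$. Thus each $T_j$ is a bounded operator on $X$.

Put $T=\sum T_j$. For $t>\|T\|$, Lemma \ref{L1}(b) gives $\sum_kt^{-k}\int|T^ke_l|\,d\mu<\infty$. Hence the eigenvalues of $T(\omega)$ are essentially bounded, and so are the coefficients of its characteristic polynomial. Since $|\det T(\omega)|\ge1$, the Cayley--Hamilton theorem shows that $T^{-1}$ is bounded on $X$.

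The $n$ matrices $\Pi_j(\omega)=T(\omega)^{-1}T_j(\omega)$ have rank at most one and add up to $I$. They are therefore the coordinate projections of a basis of $\F^n$, and $X=\bigoplus_j\Pi_jX$. Choose a field $z_j$ of unit vectors spanning the range of $\Pi_j(\omega)$. By parts (b) and (c) of Lemma \ref{L1}, $z_j\in X$ and $\Pi_jX=X(z_j)$.
\end{proof}

\begin{corollary}\label{c2}
Let $\mathcal B$ be a Bade complete Boolean algebra of projections on a complemented subspace $X$ of a Banach lattice. If $X$ is generated under $\mathcal B$ by $n$ vectors, then it is the direct sum of at most $n$ cyclic subspaces.
\end{corollary}

Here one first renorms $X$ so that the action is contractive. No relation between $\mathcal B$ and the order of the lattice is assumed. McCarthy and Tzafriri \cite{MT} obtained structure theorems of this kind on $\mathcal L_1$- and $\mathcal L_\infty$-spaces. In the other direction, Theorem \ref{t4} shows that Dieudonn\'e's space \cite{D} and its reflexive version \cite[Example 3]{KO}, which are subspaces of Banach lattices by construction, fail local unconditional structure.

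We have not treated infinite multiplicity, where the question of \cite{KO} includes the description of all subspaces of reflexive Banach lattices. For finitely generated modules, Theorems \ref{t2} and \ref{t3} leave the boundary case open.

\begin{problem}
Let $n\ge2$ and $1<p\le2\le q<\infty$ with $p<q$. Suppose that the two sides of \eqref{range} are equal. Does every module with $n$ generators, of type $p$ and cotype $q$, embed in a Banach lattice of type $P$ and cotype $Q$?
\end{problem}

\end{document}
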